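\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}{Example}
\newtheorem*{problem}{Problem}
\newtheorem*{notation}{Notation}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\tV}{\tilde V}
\newcommand{\tY}{\tilde Y}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\title[A criterion for $\Q$-smoothing]{A criterion for $\Q$-smoothing $\Q$-Calabi-Yau 3-folds, with an application to $\Q$-Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

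\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a $\Q$-Calabi-Yau 3-fold to have a $\Q$-smoothing. No $\Q$-factoriality is assumed, and every terminal singularity is allowed except the single germ $A_{1,2}/4$. We also construct $\Q$-smoothings of $\Q$-Fano 3-folds of arbitrary Picard number, under a condition imposed only at the $A_{1,2}/4$ points.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ is a complex projective 3-fold with terminal singularities. A singular point $p\in X$ of index $r$ is the quotient of its index one cover $V$ by a cyclic group $G_p$ of order $r$. By \cite{Mo} and \cite[\S6]{Re}, either $V$ is smooth, so that $p$ is a cyclic quotient singularity, or $V=\{f=0\}\subset\C^4$ is an isolated hypersurface singularity. In the second case $p$ is \emph{ordinary} if $f$ is $G_p$-invariant. The remaining points have the form
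\begin{equation}\tag{0.0.1}
\{x^2+y^2+g(z,u)=0\}/\Z_4,\qquad (x,y,z,u)\mapsto(ix,-iy,-z,iu),\quad g\mapsto -g .
\end{equation}
The one with $g=z^3+u^2$ is called $A_{1,2}/4$. We call $p$ a \emph{node} if $V$ is an ordinary double point. Nodes are ordinary.

\begin{defn}
A \emph{$\Q$-smoothing} of $X$ is a deformation of $X$ over a disk germ $(\Delta,0)$ whose fibers over $\Delta\setminus\{0\}$ have at worst cyclic quotient singularities.
\end{defn}

\begin{defn}
$X$ is a \emph{$\Q$-Calabi-Yau 3-fold} if $K_X$ is a torsion class, and a \emph{$\Q$-Fano 3-fold} if $-K_X$ is ample.
\end{defn}

\begin{problem}
Decide which of these 3-folds have a $\Q$-smoothing.
\end{problem}

For a $\Q$-Calabi-Yau 3-fold, let $I(X)$ be the order of $K_X$ and $\pi:Y\to X$ the global canonical cover. Its Galois group $G$ is cyclic of order $I(X)$, and acts on $H^0(Y,K_Y)$ by a faithful character $\chi$. If $h^1(Y,\OO_Y)\ne0$, then $Y$ is smooth by a theorem of Kawamata (see \cite[\S0]{Mi}), and there is nothing to deform. So we assume $h^1(Y,\OO_Y)=0$. By duality, $h^2(Y,\OO_Y)=0$ too.

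When $I(X)=1$, Namikawa \cite[Theorem 2.5]{Na2} solved the problem, following work of Friedman \cite{Fr}, Tian \cite{Ti} and Namikawa--Steenbrink \cite{NS}, among others. For arbitrary index the following is known.

\begin{thm}[Minagawa, Sano]
Let $X$ be a $\Q$-Calabi-Yau 3-fold such that $Y$ is $\Q$-factorial.
\begin{enumerate}
\item If $X$ has no point of type \textup{(0.0.1)}, it has a $\Q$-smoothing \cite[Main Theorem 1]{Mi}.
\item In general, $X$ deforms to a 3-fold with only quotient singularities and $A_{1,2}/4$ points \cite[Theorem 1.4]{Sa2}.
\end{enumerate}
\end{thm}

Part (2) leaves open whether a worse point of type (0.0.1) produces an $A_{1,2}/4$ point that cannot be removed. We show that it does not. We also replace $\Q$-factoriality by the exact condition, which is the following.

\begin{defn}\label{obstructed}
For a node $p\in X$, let $\Cl_p(Y)$ be the group of Weil divisor classes on $Y$ that are Cartier outside $\pi^{-1}(p)$. We call $p$ \emph{obstructed} if the representation $(\Cl_p(Y)/\Pic(Y))\otimes\C$ of $G$ contains a faithful character.
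\end{defn}

\begin{main}
Let $X$ be a $\Q$-Calabi-Yau 3-fold without $A_{1,2}/4$ points. Then $X$ has a $\Q$-smoothing if and only if no node of $X$ is obstructed.

In particular, $X$ has a $\Q$-smoothing if it has no nodes, or if $Y$ is $\Q$-factorial at its ordinary double points.
\end{main}

Local indices divide $I(X)$, so this solves the problem for every $\Q$-Calabi-Yau 3-fold with $4\nmid I(X)$. Theorem \ref{general} is a more precise statement that holds for all $\Q$-Calabi-Yau 3-folds.

Alt{\i}nok, Brown and Reid conjectured that every $\Q$-Fano 3-fold has a $\Q$-smoothing \cite[4.8.3]{ABR}. The case of Fano index 1 is \cite[Main Theorem 2]{Mi}. Sano proved the conjecture when there is no point of type (0.0.1) \cite[Theorem 1.5]{Sa1}, and when some member of $|-K_X|$ has isolated singularities \cite[Theorem 1.3]{Sa3}. He also proved the analogue of Theorem 0.3 (2) \cite[Theorem 1.1]{Sa2}. Our second theorem contains these cases of the conjecture.

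\begin{main}
Let $X$ be a $\Q$-Fano 3-fold. If $X$ has $A_{1,2}/4$ points, assume that $|-K_X|\neq\emptyset$ and that its fixed part is a normal surface near each $A_{1,2}/4$ point that it contains. Then $X$ has a $\Q$-smoothing.

In particular, $X$ has a $\Q$-smoothing if $|-K_X|$ is non-empty and has no fixed component.
\end{main}

We do not know whether the assumptions on $A_{1,2}/4$ points can be dropped from either theorem. Thus the conjecture of \cite{ABR} is not settled here.

\S1 recalls the deformation theory that we need and proves a duality statement. \S2 is local. Its main new point is Lemma \ref{pole}, which controls the singularities (0.0.1) through the plane curve $g=0$. The two main theorems are proved in \S3 and \S4, and \S5 contains examples.

\begin{notation}
$Z^\circ$ is the smooth locus of a space $Z$, and $\Theta$ is the tangent sheaf. $U_p$ is a small contractible Stein neighborhood of $p$, and all germs are represented by such spaces. $\Def(X)$ is the Kuranishi space of $X$, and $X_t$ is the fiber over $t\in\Def(X)$. The spaces of first order deformations of $X$, $(X,p)$ and $V$ are $T^1_X$, $T^1_p$ and $T^1_V$. The restriction map is $\rho_p:T^1_X\to T^1_p$. The maximal ideal of $\OO_{V,0}$ is $\mathfrak m$.
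\end{notation}

\section{Unobstructedness and duality}

\begin{thm}[Namikawa, Minagawa, Sano]\label{smooth}
If $X$ is a $\Q$-Calabi-Yau 3-fold or a $\Q$-Fano 3-fold, then $\Def(X)$ is smooth. In the first case the Kuranishi family is the quotient by $G$ of an equivariant deformation $\{Y_t\}$ of $Y$.
\end{thm}

\begin{proof}
See \cite[Theorem A and \S4]{Na1}, \cite[\S1]{Mi} and \cite[Theorem 1.7]{Sa1}.
\end{proof}

Deformations of $(X,p)$ are the same as $G_p$-equivariant deformations of $V$ \cite[Proposition 3.1]{Na1}. In particular, quotient points are rigid. Since the singularities are isolated and of depth 3, we have (cf.\ \cite{Sch}, \cite[\S2]{Sa2})
\[
T^1_X=H^1(X^\circ,\Theta),\qquad T^1_p=H^1(U_p^\circ,\Theta)=(T^1_V)^{G_p},
\]
\[
T^1_V=H^1(V^\circ,\Theta)=\C\{x_1,\dots,x_4\}/(f,f_{x_1},\dots,f_{x_4}).
\]
In the last equality a function $h$ corresponds to the \v Cech cocycle
\begin{equation}\tag{1.1.1}
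(h/f_{x_j})\,\partial_{x_j}-(h/f_{x_i})\,\partial_{x_i}\qquad\text{on }\{f_{x_i}f_{x_j}\ne0\}.
\end{equation}
The subspace $T^1_p$ is spanned by the functions having the same character as $f$. If $h_1,\dots,h_n$ are such functions forming a basis, then the semi-universal deformation of $(X,p)$ is $\{f+\sum a_jh_j=0\}/G_p$.

\begin{prop}\label{dual}
Suppose that $\rho_p$ is not surjective. Then there is a class $\alpha\in H^1(X^\circ,\Omega^1\otimes\omega_X)$ that is non-zero on $U_p^\circ$ and zero on $U_{p'}^\circ$ for every other singular point $p'$.
\end{prop}

\begin{proof}
Consider the exact sequence
\[
H^1(X^\circ,\Theta)\longrightarrow\bigoplus_{p'\in\Sing X}H^2_{\{p'\}}(\Theta_X)\overset{\iota}{\longrightarrow}H^2(X,\Theta_X),
\]
in which $H^2_{\{p'\}}(\Theta_X)=T^1_{p'}$. As $X$ is Cohen--Macaulay, Serre duality and local duality identify the transpose of $\iota$ with
\[
\operatorname{Ext}^1(\Theta_X,\omega_X)\longrightarrow\bigoplus_{p'}\mathcal Ext^1(\Theta_X,\omega_X)_{p'} .
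\]
Take a non-zero linear form on $T^1_p$ vanishing on the image of $\rho_p$, and extend it by zero to the other summands. It vanishes on $\ker\iota$, so it lies in the image of the transpose. We obtain an extension of $\Theta_X$ by $\omega_X$ that splits near each $p'\neq p$ and does not split near $p$. All three sheaves in it are reflexive, so it does not split on $U_p^\circ$ either. Let $\alpha$ be its class on $X^\circ$.
\end{proof}

\section{Terminal singularities and their index one covers}

Let $p$ be a non-quotient terminal point and $(V,0)$ its index one cover. Take an equivariant projective resolution $\tV\to V$ that is an isomorphism over $V^\circ$ and whose exceptional set $E=\sum E_i$ is a simple normal crossing divisor. We use two standard facts. First,
\begin{equation}\tag{2.0.1}
H^2(\tV,\Omega^2(\log E)(-E))=0
\end{equation}
by the vanishing theorem of Guill\'en, Navarro Aznar, Puerta and Steenbrink \cite{St2}. Second, for a vector bundle $\mathcal F$ and $i=1,2$, the space $H^i_E(\tV,\mathcal F)$ is dual to $H^{3-i}(\tV,\mathcal F^\vee\otimes\omega_{\tV})$.

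\begin{defn}
Identify $T^1_V$ with $H^1(V^\circ,\Omega^2)$ by a generator of $\omega_V$. We define
\[
N'_V\subset N_V\subset T^1_V
\]
to be the images of $H^1(\tV,\Omega^2(\log E)(-E))$ and $H^1(\tV,\Omega^2(\log E))$ respectively. They are $G_p$-stable $\OO_V$-submodules, independent of the generator.
\end{defn}

\begin{lem}[Namikawa--Steenbrink]\label{NS}
We have $N'_V\subset\mathfrak mT^1_V$. If $V$ is not an ordinary double point, then also $N_V\subset\mathfrak mT^1_V$.
\end{lem}

\begin{proof}
The module $T^1_V$ is cyclic, so it suffices to show that these submodules are proper. By \cite[Theorem 1.1]{NS}, the coboundary map $T^1_V\to H^2_E(\tV,\Omega^2)$ is non-zero. Its kernel contains $N'_V$, which proves the first claim.

The group $H^2(E,\Omega^2(\log E)|_E)$ is a graded piece of $H^4$ of the link \cite{St1}. It vanishes because the link is a simply connected 5-manifold. With (2.0.1) this gives $H^2(\tV,\Omega^2(\log E))=0$. Hence
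\[
T^1_V/N_V\cong H^2_E(\tV,\Omega^2(\log E))\cong H^1(\tV,\Omega^1(\log E)(-E))^* .
\]
For a rational isolated hypersurface singularity of dimension 3, the last space is zero only in the case of an ordinary double point \cite[\S2, Theorem 2.2]{NS}.
\end{proof}

For a point of type (0.0.1) we have $T^1_p\subset\mathfrak mT^1_V$, so a finer bound is needed. Here $T^1_V=\C\{z,u\}/(g,g_z,g_u)$, and the plane curve $C=\{g=0\}$ is reduced. Let $\kappa=dz/g_u=-du/g_z$ be the usual generator of $\omega_C$.

\begin{lem}\label{pole}
If $h\in\C\{z,u\}$ represents an element of $N_V$, then $h\kappa$ has at most simple poles on the normalization of $C$.
\end{lem}

\begin{proof}
The statement does not involve the group. After a linear change of $(z,u)$, we may assume that $g_u$ does not vanish identically on any branch of $C$. Write $V=\{\xi\eta=g(z,u)\}$.

On $\{\eta\ne0\}$ the functions $\eta,z,u$ are coordinates on $V$, and a generator of $\omega_V$ is given by $d\eta\wedge dz\wedge du/\eta$. In these coordinates, the component of the cocycle (1.1.1) on $\{\eta g_u\neq0\}$ is $(h/g_u)\partial_u$. The corresponding 2-form is
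\begin{equation}\tag{2.3.1}
\frac{d\eta}{\eta}\wedge\frac{h\,dz}{g_u}.
\end{equation}

Let $\tau\mapsto(z(\tau),u(\tau))$ be the normalization of a branch of $C$. Map a small bidisk $S$ to $V$ by
\[
\varphi(\eta,\tau)=(\xi,\eta,z,u)=(0,\eta,z(\tau),u(\tau)).
\]
Then $\varphi^{-1}(0)=\{0\}$. Let $c\in H^1(S\setminus\{0\},\Omega^2_S)$ be the pull-back of the class of $h$. It is represented by (2.3.1) on the covering of $S\setminus\{0\}$ by $\{\eta\ne0\}$ and $\{\tau\ne0\}$.

Choose a sequence of point blow-ups $\tilde S\to S$ over $0$, with exceptional curve $E'$, such that $\varphi$ lifts to $\tilde S\to\tV$. Logarithmic forms pull back to logarithmic forms. So by hypothesis $c$ extends to $H^1(\tilde S,\omega_{\tilde S}(E'))$. Since $\tau$ vanishes on $E'$, the class $\tau c$ extends to $H^1(\tilde S,\omega_{\tilde S})$, which is zero. Hence $\tau c=0$.

A cocycle on our covering is a coboundary exactly when its Laurent series has no term with negative exponents in both $\eta$ and $\tau$. Therefore $\tau h\kappa$ is holomorphic at $\tau=0$.
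\end{proof}

Write $\ord$ for the order on $\C\{z,u\}$ with $\ord z=2$ and $\ord u=1$. The monomials of $g$ have order $\equiv2\pmod 4$, and $z$ is not one of them because $V$ is singular. After an equivariant change of coordinates we are in one of two cases:
\begin{itemize}
\item[(a)] $g=u^2+z^{2k+1}$ with $k\ge1$;
\item[(b)] $\ord g\ge6$.
\end{itemize}
The point $A_{1,2}/4$ is case (a) with $k=1$.

\begin{cor}\label{order}
In case \textup{(a)}, $N_V\subset z^kT^1_V$. In case \textup{(b)}, every $h\in\C\{z,u\}$ representing an element of $N_V$ has $\ord h\ge3$.
\end{cor}

\begin{proof}
In case (a), $T^1_V=\C\{z\}/(z^{2k})$, and $z^j\kappa$ has order $2(j-k)$ on the normalization of $C$. Now apply Lemma \ref{pole}.

In case (b), Lemma \ref{pole} shows that $uh\kappa$ is holomorphic on the normalization. So $uh$ lies in the adjoint ideal of $C$ \cite[\S9.3.E]{La}. This means that $uh\,dz\wedge du/g$ has no pole along any exceptional curve over the origin. The valuation $\ord$ is the order along such a curve, obtained by two blow-ups, and $dz\wedge du$ vanishes along it to order 2. Thus $1+\ord h+2\ge\ord g\geq 6$.
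\end{proof}

\begin{prop}\label{local}
Consider a deformation of $(X,p)$ over a smooth germ $(B,0)$, and let $M\subset T^1_p$ be the image of its Kodaira--Spencer map. Assume one of the following:
\begin{enumerate}
\item $p$ is ordinary and $M\not\subset\mathfrak mT^1_V$;
\item $p$ is of type \textup{(0.0.1)}, is not $A_{1,2}/4$, and $M+N_V^{G_p}=T^1_p$;
\item $p$ is $A_{1,2}/4$ and $M\ne0$.
\end{enumerate}
Then the fibers outside a proper analytic subset of $B$ have only cyclic quotient singularities.
\end{prop}

\begin{proof}
The fibers are $V_t/G_p$, where $V_t$ is defined by $\Phi=f+\sum a_j(t)h_j$. The set of $t$ for which $V_t$ is singular is analytic, so it suffices to show that $V_t$ is smooth for almost all $t$. Let $\mathfrak b$ be the ideal generated by the derivatives of $\Phi$ along $B$. The total space $\{\Phi=0\}$ is smooth away from the zero set of $\mathfrak b$. By Sard's theorem, almost every $V_t$ is smooth away from this zero set.

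In case (1), $\mathfrak b$ is the unit ideal and we are done. In the other cases we take the $h_j$ to be monomials in $z,u$.

Suppose that $g$ is as in (a). Then
\[
\Phi=x^2+y^2+u^2+z^{2k+1}+\sum_{j=0}^{k-1}a_j(t)z^{2j+1}.
\]
We have $da_0(0)\ne0$, by assumption if $k=1$ and by Corollary \ref{order} if $k\geq2$. So $\mathfrak b=(z)$. Along $z=0$ we have $\Phi_z=a_0(t)$, which is non-zero for general $t$.

Suppose that $g$ is as in (b). The ideal $(g,g_z,g_u)$ has order at least 4. So we can take $h_1=z$ and $h_2=u^2$, and the other $h_j$ lie in $(z,u^2)^3$. By Corollary \ref{order}, the coefficients of $h_1$ and $h_2$ vanish on $N_V^{G_p}$. Hence $da_1(0)$ and $da_2(0)$ are linearly independent, and $\mathfrak b=(z,u^2)$ by Nakayama's lemma. Along $z=u=0$ we have $\Phi_z=a_1(t)$, which is again non-zero for general $t$.
\end{proof}

We also need to know $H^1(V^\circ,\Omega^1)$. It equals $\operatorname{Ext}^1(\Theta_V,\OO_V)$, a module of finite length, so it can be computed algebraically when $f$ is a polynomial. Since $H^1(V^\circ,\OO)=0$, the conormal sequence gives
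\begin{equation}\tag{2.5.1}
H^1(V^\circ,\Omega^1)\cong\{c\in H^2(V^\circ,\OO)\mid f_{x_i}c=0\text{ for all }i\}\cdot df .
\end{equation}
By local duality, the space in braces is dual to $\omega_V/(f_{x_1},\dots,f_{x_4})\omega_V$.

Let $\Cl(V)$ be the class group of the analytic germ. Logarithmic derivatives of transition functions define a map $c:\Cl(V)\otimes\C\to H^1(V^\circ,\Omega^1)$.

\begin{lem}[cf.\ {\cite[\S2]{Na1}}]\label{class}
The map $c$ is injective. It is bijective if $V$ is an ordinary double point.
\end{lem}

\begin{proof}
Suppose that $c(D)=0$, and let $\tilde D$ be the strict transform of $D$ on $\tV$. By (2.0.1) and duality, $H^1_E(\tV,\Omega^1(\log E))=0$. So the class of $\tilde D$ vanishes in $H^1(\tV,\Omega^1(\log E))$. By the residue sequence, there are $b_i\in\C$ such that $D'=\tilde D-\sum b_iE_i$ has zero class in $H^1(\tV,\Omega^1)$. Hence $c_1(D')$ vanishes in each $H^2(E_i,\C)$.

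Since $V$ has rational singularities, $\Pic(\tV)=H^2(E,\Z)$ and $\Gr_F^0H^2(E,\C)=H^2(E,\OO_E)=0$. The latter forces $W_1H^2(E,\C)=0$, so $H^2(E,\C)$ injects into $\bigoplus H^2(E_i,\C)$. Therefore $D'=0$ in $\Pic(\tV)\otimes\C$, and $D=0$.

For an ordinary double point, $\Cl(V)=\Z$, and the target has dimension 1 by (2.5.1).
\end{proof}

\section{Proof of the main theorem 1}

Let $X$ be a $\Q$-Calabi-Yau 3-fold. For $q\in\Sing Y$, the germ $V_q=(Y,q)$ is the index one cover of $(X,\pi(q))$. Let $\nu:\tY\to Y$ be a $G$-equivariant resolution as in \S2, with exceptional divisor $E=\bigsqcup_qE_q$.

The first step needs no $\Q$-factoriality. For $I(X)=1$ it is essentially contained in \cite{Na2}; see also \cite[\S5]{FL}.

\begin{prop}\label{surj}
For every non-quotient point $p\in X$ we have $\rho_p(T^1_X)+N_V^{G_p}=T^1_p$.
\end{prop}

\begin{proof}
Removing finitely many points from a smooth 3-fold does not change $H^1$ of a vector bundle. So $T^1_X=H^1(Y^\circ,\Theta)^G$. Taking invariants is exact, so it suffices to prove that
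\[
H^1(Y^\circ,\Theta)\cong H^1(Y^\circ,\Omega^2)\longrightarrow\bigoplus_qT^1_{V_q}/N_{V_q}
\]
is surjective. The target embeds in the middle term of the exact sequence
\[
H^1(Y^\circ,\Omega^2)\to\bigoplus_qH^2_{E_q}(\tY,\Omega^2(\log E))\overset{\iota}{\to} H^2(\tY,\Omega^2(\log E)).
\]
We show that $\iota=0$. Its transpose is the restriction map
\begin{equation}\tag{3.1.1}
H^1(\tY,\Omega^1(\log E)(-E))\longrightarrow\bigoplus_q\bigl(R^1\nu_*\Omega^1(\log E)(-E)\bigr)_q .
\end{equation}
The complex $\Omega^\bullet(\log E)(-E)$ computes $H^*_c(Y^\circ,\C)$ with its Hodge filtration, and its spectral sequence degenerates at $E_1$. Thus the source of (3.1.1) is $\Gr^1_F$ of $H^2_c(Y^\circ,\C)=H^2(Y,\C)$. Since $H^2(Y,\OO_Y)=0$, it is spanned by Chern classes of line bundles on $Y$.

Given such a line bundle, choose a trivializing open covering such that each singular point has a neighborhood meeting only one member. The Chern class is represented by the logarithmic derivatives of the transition functions. This cocycle is zero near $E$. Hence (3.1.1) is the zero map.
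\end{proof}

We turn to the nodes. The representation in Definition \ref{obstructed} is defined over $\Q$, and the faithful characters of $G$ are all Galois conjugate. So a node $p$ is obstructed if and only if there is $D\in\Cl(Y)\otimes\C$ such that
\begin{equation}\tag{3.1.2}
\sigma^*D=\chi(\sigma)^{-1}D\quad(\sigma\in G),\qquad\text{and}\qquad D_q\neq0\iff\pi(q)=p .
\end{equation}
Here $D_q$ is the image of $D$ in $\Cl(V_q)\otimes\C$, for $q\in \Sing Y$.

\begin{prop}\label{free}
If a node $p$ is not obstructed, then $\rho_p$ is surjective.
\end{prop}

\begin{proof}
Suppose that $\rho_p$ is not surjective, and take $\alpha$ as in Proposition \ref{dual}. Write $\pi^*\alpha=\beta\otimes\omega$, where $\omega$ generates $H^0(Y,K_Y)$ and $\beta\in H^1(Y^\circ,\Omega^1)$. Then $G$ acts on $\beta$ by $\chi^{-1}$, and $\beta$ is non-zero on $V_q^\circ$ exactly when $\pi(q)=p$.

At the points over $p$, Lemma \ref{class} shows that $\beta|_{V_q^\circ}$ is a multiple of the class of a divisor, so it extends to $\tV_q$. At the other points it is zero, so it extends as well. By the Mayer--Vietoris sequence, $\beta$ extends to $H^1(\tY,\Omega^1)$.

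Since $H^2(\tY,\OO)=0$, this space is spanned by divisor classes. Hence $\beta$ is the class of some $D\in\Cl(Y)\otimes\C$. We may replace $D$ by its $\chi^{-1}$-component. The injectivity in Lemma \ref{class} now gives (3.1.2), so $p$ is obstructed.
\end{proof}

The converse holds to all orders. We adapt the period argument for Friedman's relation (cf.\ \cite{Ti}).

\begin{prop}\label{stuck}
If a node $p$ is obstructed, then the Kuranishi family of $X$ is locally trivial at $p$.
\end{prop}

\begin{proof}
Let $\{Y_t\}$ be as in Theorem \ref{smooth}. Since $H^1(Y,\OO_Y)=0$, the form $\omega$ extends to a holomorphic family of generators $\omega_t$ of $H^0(Y_t,K_{Y_t})$, on which $G$ acts by $\chi$. Near a point $q$ over $p$ the family is
\[
x_1^2+x_2^2+x_3^2+x_4^2=a(t),
\]
and we must show that $a=0$.

Remove from $Y$ a $G$-stable union of open Milnor balls around the singular points. What remains is a compact 6-manifold $Y^c$, whose boundary components are the links $\Lambda_{q'}$. The corresponding parts of the $Y_t$ form a differentiably trivial family. So $\omega_t$ defines a class $[\omega_t]\in H^3(Y^c,\C)$ with character $\chi$.

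Take $D$ as in (3.1.2) and put $\gamma=c_1(D)\in H^2(Y^c,\C)$. By Stokes' theorem,
\[
\sum_{q'\in\Sing Y}\int_{\Lambda_{q'}}\gamma\cup[\omega_t]=0 .
\]
The terms with $\pi(q')\ne p$ vanish, because $D_{q'}=0$. The other terms are all equal, because $\gamma\cup[\omega_t]$ is $G$-invariant and $G$ is transitive on $\pi^{-1}(p)$. So the term at $q$ is zero. Now $\Lambda_q\cong S^2\times S^3$, and $\gamma|_{\Lambda_q}\ne0$ since $\Cl(V_q)=H^2(\Lambda_q,\Z)$. Hence $[\omega_t]$ vanishes in $H^3(\Lambda_q,\C)$.

Suppose that $a(t)\ne0$. The Milnor fiber at $q$ is diffeomorphic to the product of $S^3$ and a 3-ball, so its $H^3$ maps isomorphically to $H^3(\Lambda_q,\C)$. Therefore $\omega_t$ has integral zero over the vanishing sphere $\sqrt{a(t)}\cdot S^3$.

On the other hand, near $q$ we have
\[
\omega_t=\psi(x,t)\,dx_1\wedge dx_2\wedge dx_3/x_4\qquad\text{with }\psi(0,0)\neq0 .
\]
Rescaling $x$ by $\sqrt{a(t)}$ shows that the integral is $\pm\operatorname{vol}(S^3)\,a(t)\,(\psi(0,0)+o(1))$ as $t\to0$. This is non-zero for small $t$, a contradiction.
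\end{proof}

\begin{thm}\label{general}
Let $X$ be any $\Q$-Calabi-Yau 3-fold.
\begin{enumerate}
\item Every obstructed node of $X$ persists in every small deformation.
\item For $t$ outside a proper analytic subset of $\Def(X)$, the fiber $X_t$ has only cyclic quotient singularities away from small neighborhoods of the obstructed nodes and the $A_{1,2}/4$ points of $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{stuck}. For (2), let $p$ be a non-quotient point that is neither an obstructed node nor $A_{1,2}/4$. We apply Proposition \ref{local} with $B=\Def(X)$, which is smooth, and $M=\rho_p(T^1_X)$.

If $p$ is a node, condition (1) of that proposition holds by Proposition \ref{free}. If $p$ is ordinary and not a node, the class of the function 1 lies in $T^1_p$. Then condition (1) holds by Proposition \ref{surj} and Lemma \ref{NS}. If $p$ is of type (0.0.1), condition (2) holds by Proposition \ref{surj}.

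Each $p$ thus gives a proper analytic subset of $\Def(X)$, and we take their union.
\end{proof}

A node is not a quotient singularity, so (1) gives the necessity in Main Theorem 1. For the sufficiency, restrict the Kuranishi family to a disk through $0$ that meets the subset in (2) at most in $0$. \qed

\section{Proof of the main theorem 2}

Let $X$ be a $\Q$-Fano 3-fold. The analogue of Proposition \ref{surj} is due to Sano \cite[\S3]{Sa1}, who extended the argument of \cite[\S4]{Mi}. We recall the proof.

\begin{lem}\label{fano}
For every non-quotient point $p\in X$ we have $\rho_p(T^1_X)+(N'_V)^{G_p}=T^1_p$.
\end{lem}

\begin{proof}
Take $m$ large and divisible, and a smooth member of $|-mK_X|$ missing $\Sing X$. Let $\pi:Y\to X$ be the associated cyclic cover of degree $m$. Over a singular point, $Y$ is a disjoint union of index one covers. The divisor $L=\pi^*(-K_X)$ is Cartier and ample.

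For an equivariant resolution $\nu:\tY\to Y$ as in \S3, the global vanishing theorem of \cite{St2} gives
\[
H^2(\tY,\Omega^2(\log E)(-E)\otimes\nu^*L)=0 .
\]
By the local cohomology sequence, $H^1(Y^\circ,\Omega^2\otimes L)\to\bigoplus_qT^1_{V_q}/N'_{V_q}$ is surjective. Now take invariants. Over $X^\circ$, the invariant part of $\pi_*(\Omega^2_Y\otimes L)$ is $\Omega^2_X(-K_X)=\Theta_X$.
\end{proof}

At an $A_{1,2}/4$ point this lemma gives no information \cite[Theorem 1.3]{Sa2}. There we use a vanishing theorem for $\Q$-divisors. Let $Z$ be a smooth projective 3-fold, $D$ a simple normal crossing divisor, and $H$ an ample $\Q$-divisor whose fractional part is supported on $D$. Then
\begin{equation}\tag{4.1.1}
H^1(Z,\Omega^1_Z(\log D)(-\lceil H\rceil))=0 .
\end{equation}
This is Serre dual to a case of \cite[Theorem 2.1.1]{AMPW}.

\begin{prop}\label{cusp}
Let $p\in X$ be an $A_{1,2}/4$ point. Assume that $|-K_X|\ne\emptyset$, and that its fixed part $F$ either misses $p$ or is a normal surface near $p$. Then $\rho_p$ is surjective.
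\end{prop}

\begin{proof}
Suppose not, and take $\alpha$ as in Proposition \ref{dual}. We extend $\alpha$ to a resolution, with a small pole over $p$, and apply (4.1.1).

\emph{Step 1: the local class.} Write $(x_1,\dots,x_4)=(x,y,z,u)$, and give these coordinates the weights $(w_1,\dots,w_4)=(3,3,2,3)$. Then $f=x^2+y^2+z^3+u^2$ has weight 6, and the standard generator $\omega_0$ of $\omega_V$ has weight 5. The space $T^1_V$ has basis $1,z$. By (2.5.1), $H^1(V^\circ,\Omega^1)$ is spanned by classes of weights $6-5=1$ and $6-7=-1$.

So the pull-back of $\alpha$ to $V^\circ$ is represented, on the covering by the sets $\{x_i\ne0\}$, by an invariant cocycle $(\alpha_{ij})$ of the following kind. Each $\alpha_{ij}$ is a linear combination of invariant terms
\begin{equation}\tag{4.2.1}
\frac{dx_l}{x_l}\otimes x^e\omega_0 ,
\end{equation}
where $x^e$ is a Laurent monomial of weight at least $-1$, in which only $x_i$ and $x_j$ may have negative exponents.

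\emph{Step 2: the resolution.} Let $\mathfrak a\subset\OO_X$ be the ideal cosupported at $p$ generated by the invariants $x_i^{12/w_i}$. Take a resolution $\mu:Z\to X$, composed of blow-ups with centers of codimension at least 2, with these properties:
\begin{itemize}
\item $\mathfrak a\OO_Z=\OO_Z(-\Gamma)$ for a divisor $\Gamma$;
\item $\mu^*|-K_X|=|P|+R$, with $|P|$ free and $R$ an effective $\Q$-divisor;
\item the union $D$ of the exceptional set and $\operatorname{Supp}R$ is a simple normal crossing divisor.
\end{itemize}
There is an effective exceptional divisor $J$ such that $-J$ is $\mu$-ample. For small rational $\varepsilon>0$, the $\Q$-divisor
\[
H=-\mu^*K_X-\tfrac12R-\varepsilon J\ \sim_\Q\ -\tfrac12\mu^*K_X+\tfrac12P-\varepsilon J
\]
is ample. Put $\mathcal F=\Omega^1_Z(\log D)(-\lceil H\rceil)$. Then $H^1(Z,\mathcal F)=0$ by (4.1.1). With $K_{Z/X}=K_Z-\mu^*K_X$, we can write
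\[
\mathcal F=\Omega^1_Z(\log D)\otimes\omega_Z\bigl(\lfloor\tfrac12R+\varepsilon J-K_{Z/X}\rfloor\bigr).
\]

Let $S\subset Z$ be a prime divisor over $p$, and let $n$ be its coefficient in $\Gamma$. For a semi-invariant function $\phi$ on $V$, put $\ord_S\phi=\frac14\ord_S(\phi^4)$. Then $\ord_Sx_l\ge w_ln/12$ for all $l$. The equation on $V$ of a member of $|-K_X|$ has the same character as $\omega_0$. This character has order 4, so the equation lies in the ideal $(x,y,u)$. Hence the coefficient of $S$ in $R$ is at least $n/4$, and
\begin{equation}\tag{4.2.2}
\tfrac12R\ \ge\ \tfrac18\Gamma\ \ge\ \tfrac1{12}\Gamma .
\end{equation}

\emph{Step 3: extension of $\alpha$.} Over $X^\circ$ there is a natural map $\mu^*(\Omega^1\otimes\omega_X)\to\mathcal F$. So $\alpha$ gives a class $\mu^*\alpha\in H^1(\mu^{-1}(X^\circ),\mathcal F)$.

Let $Z_i\subset\mu^{-1}(U_p)$ be the open set on which $x_i^{12/w_i}$ generates $\mathfrak a\OO_Z$. These sets cover $\mu^{-1}(U_p)$. Away from $\mu^{-1}(p)$ they are the preimages of the sets $\{x_i\ne0\}$.

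Suppose that a prime divisor $S$ over $p$ meets $Z_i\cap Z_j$. Then $\ord_Sx_i=w_in/12$ and $\ord_Sx_j=w_jn/12$. So the monomials in (4.2.1) satisfy $\ord_Sx^e\geq-n/12$. The form $dx_l/x_l$ has at most a logarithmic pole along $S$. The order of $\omega_0$ along $S$ is the coefficient of $S$ in $K_{Z/X}$. By (4.2.2), $\mu^*\alpha_{ij}$ is therefore a regular section of $\mathcal F$ on $Z_i\cap Z_j$.

Thus $\mu^*\alpha$ extends over $\mu^{-1}(U_p)$. Over the other singular points it extends because $\alpha$ is zero on their punctured neighborhoods. By the Mayer--Vietoris sequence it comes from $H^1(Z,\mathcal F)$, so it is zero.

\emph{Step 4: conclusion.} Let $F_V$ be the preimage of $F$ in $V$, possibly empty. It is reduced and smooth on $V^\circ$. Its components have coefficient $\frac12$ in $\frac12R$, which rounds down to 0. So, outside a subset of codimension at least 2 in $U_p^\circ$, the map $\mu$ is an isomorphism and $\mathcal F=\Omega^1(\log F)\otimes\omega_X$.

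For a vector bundle on a manifold, restriction to the complement of such a subset is injective on $H^1$. Write the pull-back of $\alpha$ to $V^\circ$ as $\beta\otimes\omega_0$. By Step 3, $\beta$ is in the kernel of
\begin{equation}\tag{4.2.3}
H^1(V^\circ,\Omega^1)\longrightarrow H^1(V^\circ,\Omega^1(\log F_V)).
\end{equation}

This map is injective. That is clear if $F_V$ is empty. Otherwise $F_V=\{\phi=0\}$ for some function $\phi$, since $V$ is factorial. Being a Cohen--Macaulay surface with an isolated singularity, $F_V$ is normal. So every function on $F_V\setminus\{0\}$ is the restriction of a function $\psi$ on $V$, and is the residue of $\psi\,d\phi/\phi$. The residue sequence now gives the injectivity of (4.2.3).

Hence $\beta=0$, which contradicts the choice of $\alpha$.
\end{proof}

Now let $X$ satisfy the hypothesis of Main Theorem 2, and apply Proposition \ref{local} over the smooth space $\Def(X)$. At an ordinary point, condition (1) holds by Lemmas \ref{fano} and \ref{NS}. At a point of type (0.0.1) other than $A_{1,2}/4$, condition (2) holds by Lemma \ref{fano}, since $N'_V\subset N_V$. At an $A_{1,2}/4$ point, condition (3) holds by Proposition \ref{cusp}. A general disk through $0\in\Def(X)$ then gives a $\Q$-smoothing. \qed

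\section{Examples of $\Q$-smoothing}

Main Theorem 1 applies to the following two 3-folds, while Theorem 0.3 gives a $\Q$-smoothing of neither. They are simple enough that one can be written down.

\begin{ex}
Let $G=\Z_2$ act on $\mathbb P(1,1,1,1,1,3)$ by
\[
(X_0:\dots:X_5)\mapsto(-X_0:-X_1:X_2:X_3:X_4:-X_5).
\]
For a general invariant sextic $F_6(X_0,\dots,X_4)$, put
\[
Y=\{X_0X_1+X_2X_3=0,\ \ X_5^2=F_6\}.
\]
The singular points of $Y$ are two ordinary double points, and $G$ exchanges them. There are 16 fixed points: 12 on $X_0=X_1=X_5=0$ and 4 on $X_2=X_3=X_4=0$. So $X=Y/G$ has $I(X)=2$, one node and 16 quotient points.

The divisor $\{X_0=X_2=0\}$ is invariant and not $\Q$-Cartier. So neither $X$ nor $Y$ is $\Q$-factorial. Nevertheless, adding $sX_4^2$ to the quadric gives a $\Q$-smoothing. This shows the role of the character in Definition \ref{obstructed}: when $I(X)=1$, a node that is the only singular point and is not $\Q$-factorial is always obstructed.
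\end{ex}

\begin{ex}
Let $G=\Z_4$ act on $\mathbb P^5$ with weights $(0,0,2,1,1,3)$. Let $F_4$ be a general invariant quartic without the monomials $X_1^4$ and $X_1^2X_2^2$, and put
\[
Y=\{X_0X_2+X_3X_4+X_5^2=0,\ \ F_4=0\}.
\]
By Bertini's theorem, $Y$ is smooth away from $q=(0:1:0:0:0:0)$. The group acts freely outside a finite set, and $X=Y/G$ has $I(X)=4$. Away from the image of $q$, its singular points are of types $\frac14(1,1,3)$ and $\frac12(1,1,1)$.

Eliminating $X_0$ by means of $F_4$ shows that the image of $q$ is the point (0.0.1) with $g=u^2+z^5$. Adding $sX_1^2X_2^2$ to $F_4$ turns it into an $A_{1,2}/4$ point, which is all that Theorem 0.3 (2) guarantees. Main Theorem 1 says that a $\Q$-smoothing exists, and adding $sX_1X_2$ to the quadric gives one.
\end{ex}

\end{document}
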